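\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

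\title[Crossed products of rotation algebras: a direct proof]
{A direct proof that crossed products of irrational rotation algebras
by nontrivial finite subgroups of $\SL_2(\Z)$ are AF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\subseteq\SL_2(\Z)$ be cyclic of order $2$, $3$, $4$ or $6$.
Echterhoff, L\"uck, Phillips and Walters showed that $A_\te\rtimes F$ is AF
for irrational $\te$, and determined its $K$-theory, trace range and
isomorphism class. We prove their theorem without a classification theorem,
the Baum--Connes conjecture, tracial rank, or the Elliott--Evans theorem.
The $K$-theory comes from one explicit homotopy. The finite dimensional
subalgebras come from writing one projection as a sum of elementary tensors.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction and statement of the results}

For $x,y\in\R^2$ and $\te\in\R$, put $x\wedge y=x_2y_1-x_1y_2$ and
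$\om_\te(x,y)=\exp(\pi i\te\,x\wedge y)$. We present the rotation algebra
$A_\te$ by unitaries $u_x$, for $x\in\Z^2$, and the relations
\[
u_xu_y=\om_\te(x,y)u_{x+y}.
\]
The usual generators are $u_{(1,0)}$ and $u_{(0,1)}$, and the canonical action
of $\SL_2(\Z)$ is $\alpha_g(u_x)=u_{gx}$. Throughout, $F=\Z_k$ is the group of
order $k=2,3,4,6$ generated respectively by
\begin{equation}\label{eq-gen}
\begin{pmatrix}-1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}-1&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
\end{equation}
Our purpose is to give a new proof of the following result of Echterhoff,
L\"uck, Phillips and Walters (Theorem~0.1 of~\cite{ELPW}).

\begin{thm}[Theorems \ref{T:K}, \ref{T:AF} and \ref{T:Iso},
Lemma~\ref{L:Trace}, Corollary~\ref{C:Range}]\label{T:Main}
Let $k,l\in\{2,3,4,6\}$ and $\te,\te'\in\R$.
\begin{enumerate}
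\item If $\te$ is irrational, then $A_\te\rtimes_\alpha\Z_k$ is an AF algebra.
\item The group $K_0(A_\te\rtimes_\alpha\Z_k)$ is isomorphic to
$\Z^6,\Z^8,\Z^9,\Z^{10}$ for $k=2,3,4,6$ respectively, and
$K_1(A_\te\rtimes_\alpha\Z_k)=0$.
\item The canonical tracial state maps this $K_0$-group onto
$\frac1k(\Z+\te\Z)$. If $\te$ is irrational, there is no other tracial state.
\item If $\te$ is irrational, then
$A_\te\rtimes_\alpha\Z_k\cong A_{\te'}\rtimes_\alpha\Z_l$ exactly when $k=l$
and $\te'\in\pm\te+\Z$.
\end{enumerate}
\end{thm}

We first show that the fixed point algebra $A_\te^F$ is AF, and then pass to
the crossed product $B_\te=A_\te\rtimes_\alpha F$. The argument is organized as
follows.
\begin{enumerate}
\item\label{Step1}
The unilateral shift commutes with the Weyl operators modulo compact operators.
This gives a homotopy which reduces the $K$-theory of $B_\te$ to the case
$\te=0$. It follows that $K_0(B_\mu\otimes B_\nu)=K_0(B_\mu)\otimes K_0(B_\nu)$
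for all $\mu$ and $\nu$.
\item\label{Step2}
For $p/q$ near $\te$, a Heisenberg bimodule identifies $A_\te^F$ with a corner
of a matrix algebra over $B_\mu\otimes M_q$, for a suitable $\mu$, in such a way
that the generators are close to compressions of elements of $1\otimes M_q$.
By compactness, a sequence of such corners is governed by a single projection
over some $B_\mu\otimes B_\nu$. After tensoring with a large representation of
$F$, this projection is equivalent to a sum of elementary tensors, by
Step~(\ref{Step1}). Compressing $1\otimes M_q$ by such a sum lands in a finite
dimensional algebra.
\item\label{Step3}
The extra matrix algebras introduced in Step~(\ref{Step2}) are absorbed into the
central sequences of $A_\te$, by decomposing a vector bundle on $\T^2$.
\end{enumerate}

For $k=2$ the AF property is due to Bratteli and Kishimoto~\cite{BK}.
Walters~\cite{W} proved it for $k=4$ and a dense $G_\dt$-set of parameters.
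The general proof in~\cite{ELPW} obtains the $K$-theory and the Universal
Coefficient Theorem by Baum--Connes methods, and tracial rank zero from the
Elliott--Evans theorem~\cite{EE} and the tracial Rokhlin property. It then
applies Lin's classification theorem~\cite{Ln}. The $K_0$-groups were also found
by Polishchuk~\cite{Pl}, and Tang and Yao~\cite{TY} later deduced the
independence of $\te$ from Kasparov's equivariant Thom isomorphism. For
$k=3,4,6$ we know of no earlier proof of the AF property that avoids a
classification theorem. None of the results in this paragraph is used below.
Beyond textbook material, we need only the classical facts (Q1)--(Q5) of
Section~\ref{S:Prelim} and the basic Heisenberg bimodule (Theorem~\ref{T:Rieffel}).

Several ingredients have earlier sources. Using a Heisenberg bimodule to move
cut-downs of the generators close to a matrix factor is the method of Elliott
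and Q.~Lin~\cite{EL} and of Walters~\cite{W}. Walters works with one vector and
so approximates a corner of $A_\te$; we use a frame in order to see the whole
algebra. Equivariant Heisenberg bimodules appear in
\cite{W,ELPW,CL,BCHL,CK}, and Lemma~\ref{L:Y} is a convenient form of a known
Morita equivalence. Step~(\ref{Step3}) is an equivariant version of the
approximate divisibility argument of Blackadar, Kumjian and
R{\o}rdam~\cite{BKR}. The cycle in Step~(\ref{Step1}) is the phase of the
harmonic oscillator, familiar from proofs of Bott periodicity; see~\cite{BES}
for related cycles over rotation algebras. The splitting in Step~(\ref{Step2}),
which we believe to be the main new point, was suggested by the decomposition of
the diagonal class in geometry and by Connes' Poincar\'e duality for $A_\te$
(see~\cite{DE}).

Section~\ref{S:Prelim} contains preliminaries and Section~\ref{S:K} carries out
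Step~(\ref{Step1}). Step~(\ref{Step2}) occupies Sections \ref{S:Heis}
and~\ref{S:Split}, and Step~(\ref{Step3}) is Section~\ref{S:Div}. The proof is
completed in Section~\ref{S:End}. We do not treat the further results
of~\cite{ELPW} on explicit bases, general cocycle homotopies and higher
dimensional tori.

\section{Rotation algebras and Weyl operators}\label{S:Prelim}

Tensor products of C*-algebras are minimal. A projection \emph{over} $A$ is a
projection in a matrix algebra over $A$. We write $\sim$ for Murray--von Neumann
equivalence and $n\cdot e$ for the direct sum of $n$ copies of $e$. We quote the
following facts.

\begin{itemize}
\item[(Q1)] For every real $\te$, we have $K_0(A_\te)\cong\Z^2$, the canonical
trace maps this group onto $\Z+\te\Z$, and every class of positive trace is the
class of a projection over $A_\te$. For irrational $\te$ the algebra $A_\te$ is
simple. (See~\cite{PV,R1}. The rational case follows from the Morita equivalence
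with $C(\T^2)$; see~\cite{R2}.)
\item[(Q2)] If $A$ is separable and of type~I, $K_*(A)$ is torsion free, and $Z$
is separable, then the product $K_*(A)\otimes K_*(Z)\to K_*(A\otimes Z)$ is
bijective~\cite{Sch}.
\item[(Q3)] A separable C*-algebra is AF if every finite subset lies arbitrarily
close to a finite dimensional C*-subalgebra (Theorem~2.2 of~\cite{Br}).
\item[(Q4)] For irrational $\te$, the sequence $(n\te,n^2\te/2)$ is
equidistributed modulo $\Z^2$~\cite{We}.
\item[(Q5)] The quotient of $\T^2=\R^2/\Z^2$ by $F$ is a sphere. The stabilizers
of the nonfree orbits have orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$
for $k=2,3,4,6$ respectively (see~\cite{Sc}).
\end{itemize}

\begin{ntn}
Let $t_g$, for $g\in F$, be the canonical unitaries of
$B_\te=A_\te\rtimes_\alpha F$. The canonical tracial state $\tau$ is faithful,
and it vanishes on $u_xt_g$ unless $x=0$ and $g=1$. Since
$\om_{\mu+\nu}=\om_\mu\om_\nu$, there are unital homomorphisms
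\[
\Delta\colon B_{\mu+\nu}\to B_\mu\otimes B_\nu,\qquad
\Delta(u_x)=u_x\otimes u_x,\quad\Delta(t_g)=t_g\otimes t_g.
\]
We write $H_N$ for the sum of $N$ copies of the regular representation of $F$,
and $H_N^+=H_N\oplus\C$, where $\C$ is the trivial representation. For a unitary
representation $H$, the group $F$ acts on $\End(H)$ by conjugation. Actions on
tensor products are diagonal.
\end{ntn}

\begin{lem}\label{L:Sym}
There is an equivariant isomorphism $A_{\te+1}\cong A_\te$, and there are
isomorphisms $B_{\te+1}\cong B_\te\cong B_{-\te}$ which preserve $\tau$.
\end{lem}

\begin{proof}
The sign $\ep(x)=(-1)^{x_1+x_2+x_1x_2}$ equals $1$ exactly on $2\Z^2$, so it is
$F$-invariant, and $\ep(x)\ep(y)=\om_1(x,y)\ep(x+y)$. Thus
$u_x\mapsto\ep(x)u_x$ handles the passage from $\te+1$ to $\te$. The map
$J(x_1,x_2)=(x_2,x_1)$ changes the sign of $\wedge$ and conjugates each matrix
in~\eqref{eq-gen} to its inverse. So $u_x\mapsto u_{Jx}$ and
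$t_g\mapsto t_{g^{-1}}$ define an isomorphism $B_\te\to B_{-\te}$.
\end{proof}

\begin{lem}\label{L:Trace}
For irrational $\te$, the algebra $B_\te$ is simple and $\tau$ is its only
tracial state.
\end{lem}

\begin{proof}
This is standard. Let $\sigma$ be a tracial state. From
$u_yu_xu_y^*=e^{2\pi i\te\,y\wedge x}u_x$ we get $\sigma(u_x)=0$ for $x\ne0$. So
the $u_x$ are orthonormal with respect to $\sigma$, and Bessel's inequality gives
$\sum_x|\sigma(u_xt_g)|^2\le1$. Conjugation by the $u_y$ shows that
$x\mapsto|\sigma(u_xt_g)|$ is constant on the cosets of $(1-g)\Z^2$. For $g\ne1$
these are infinite, so $\sigma=\tau$.

A proper closed ideal is annihilated by a state. Average this state over the
conjugation action of the amenable group $\Z^2\rtimes F$. The result is a tracial
state which annihilates the ideal. Since $\tau$ is faithful, the ideal is zero.
\end{proof}

We next recall the Weyl operators. The group $F$ preserves orientation and some
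inner product on $\R^2$. Hence there are a real linear bijection
$c\colon\R^2\to\C$ and a character $\chi$ of $F$ with $c(gx)=\chi(g)c(x)$ and
$\operatorname{Im}\big(c(x)\overline{c(y)}\big)=\pi\,x\wedge y$. Take a Hilbert
space with orthonormal basis $\zeta_0,\zeta_1,\ldots$ and inner product
$(\,\cdot\mid\cdot\,)$, linear in the second variable. Let $\K$ be its algebra of
compact operators, and let $\cS$ be the space of vectors with rapidly decreasing
coordinates. With the creation operator
$\mathbf a^*\zeta_n=\sqrt{n+1}\,\zeta_{n+1}$, set
\[
L_x=c(x)\mathbf a^*-\overline{c(x)}\mathbf a,\qquad W(x)=\exp(L_x),\qquad
R_g\zeta_n=\chi(g)^n\zeta_n.
\]
Then $W$ is the Schr\"odinger representation in its Fock form, $\cS$ is the
Schwartz space, and
\begin{equation}\label{eq-Weyl}
W(x)W(y)=\om_1(x,y)W(x+y),\qquad R_gW(x)R_g^*=W(gx).
\end{equation}
The unitaries $W(x)$ and $R_g$ preserve $\cS$, the map $W$ is strongly
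continuous, and $x\mapsto(W(x)\xi\mid\eta)$ is a Schwartz function when
$\xi,\eta\in\cS$.

\begin{lem}\label{L:Shift}
Let $S\zeta_n=\zeta_{n+1}$. Then $x\mapsto W(x)-SW(x)S^*$ is a norm continuous
map from $\R^2$ to $\K$.
\end{lem}

\begin{proof}
We have $[\mathbf a,S]\zeta_n=(\sqrt{n+1}-\sqrt n)\zeta_n$ and
$[\mathbf a^*,S]\zeta_n=(\sqrt{n+2}-\sqrt{n+1})\zeta_{n+2}$, so both commutators
are compact. Differentiating on $\cS$ gives
\[
W(x)SW(x)^*-S=\int_0^1W(sx)[L_x,S]W(sx)^*\,ds.
\]
This is compact and norm continuous in $x$. Hence so are $[W(x),S]$ and
$W(x)-SW(x)S^*=W(x)(1-SS^*)+[W(x),S]S^*$.
\end{proof}

\section{The $K$-theory of the crossed products}\label{S:K}

A \emph{quasihomomorphism} from $A$ to $B$ is a pair of homomorphisms
$\ph,\psi\colon A\to M(B\otimes\K)$ which agree modulo $B\otimes\K$. For every
separable $Z$ it induces a map $K_*(A\otimes Z)\to K_*(B\otimes Z)$. This map is
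homotopy invariant and respects composition with homomorphisms. If $\ph$ is the
orthogonal sum of $\psi$ and a homomorphism $A\to B\otimes\K$, it is the map
induced by that homomorphism. See~\cite{Cu} or Section~17.6 of~\cite{Bl}.

For a compact interval $I$, let $B_I$ be the universal C*-algebra generated by a
unital central copy of $C(I)$ and unitaries $u_x,t_g$ with the relations of
$B_\te$, where now $\te\mapsto\om_\te(x,y)$ is read as an element of $C(I)$.
There are evaluation maps $\ev_\te\colon B_I\to B_\te$ for $\te\in I$.

\begin{prop}\label{P:Rigid}
If $b$ is an endpoint of $I$ and $Z$ is separable, then
$\ev_b\otimes\id_Z$ induces an isomorphism
$K_*(B_I\otimes Z)\to K_*(B_b\otimes Z)$.
\end{prop}

\begin{proof}
The reflection $J$ in the proof of Lemma~\ref{L:Sym} identifies $B_I$ with
$B_{-I}$, so we may assume that $b$ is the right endpoint. Let
$\lambda\colon I\to I$ be continuous with $\lambda(\te)\ge\te$ for all $\te$. The
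function
\[
W_\lambda(x)\colon\te\mapsto W\big(\sqrt{\lambda(\te)-\te}\;x\big)
\]
is a unitary multiplier of $C(I)\otimes\K$, and hence of $B_I\otimes\K$. By
\eqref{eq-Weyl} and the identity
$\om_\te\,\om_{\lambda(\te)-\te}=\om_{\lambda(\te)}$, there is a homomorphism
$\ph_\lambda\colon B_I\to M(B_I\otimes\K)$ given by
\[
f\mapsto(f\circ\lambda)\otimes1\quad(f\in C(I)),\qquad
u_x\mapsto(u_x\otimes1)W_\lambda(x),\qquad t_g\mapsto t_g\otimes R_g.
\]
Define $\ph'_\lambda$ in the same way with $\chi(g)R_g$ in place of $R_g$, and
put $\psi_\lambda=(1\otimes S)\ph'_\lambda(\,\cdot\,)(1\otimes S)^*$. Let
$e_0=1-SS^*$, a projection of rank one. Then $\chi(g)SR_gS^*=R_g(1-e_0)$.
Together with Lemma~\ref{L:Shift}, this shows that $\ph_\lambda$ and
$\psi_\lambda$ agree modulo $B_I\otimes\K$ on the generators. So they form a
quasihomomorphism. The same formulas, applied to $(1-s)\te+sb$ for $s\in[0,1]$,
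give a homotopy between the pairs for $\lambda=\id$ and $\lambda\equiv b$.

For $\lambda=\id$ we have $\ph_\lambda(a)=\psi_\lambda(a)+a\otimes e_0$, so the
induced map is the identity. For $\lambda\equiv b$, both homomorphisms factor
through $\ev_b$. They therefore define a quasihomomorphism $\kappa$ from $B_b$ to
$B_I$ with $\kappa_*(\ev_b)_*=\id$. Finally, $W_\lambda(x)$ equals $1$ at
$\te=b$. So the two homomorphisms in $\ev_b\circ\kappa$ again differ by the
orthogonal summand $a\mapsto a\otimes e_0$, and $(\ev_b)_*\kappa_*=\id$.
\end{proof}

\begin{remark}\label{R:Cells}
Identify $A_0$ equivariantly with $C(\T^2)$ by $u_x(s)=e^{2\pi i\,s\wedge x}$.
Join the $d$ branch points of the sphere $\T^2/F$ by a simple polygonal arc which
begins and ends at two of them. The complement of the arc is an open disc.
Lifting, we get an $F$-CW structure on $\T^2$ with $d$ orbits of vertices, whose
stabilizers $F_1,\ldots,F_d$ are as in~(Q5), with $d-1$ free orbits of edges, and
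with one free orbit of $2$-cells.
\end{remark}

\begin{thm}\label{T:K}
For all real $\te$ we have $K_1(B_\te)=0$, and $K_0(B_\te)$ is free abelian of
rank $6,8,9,10$ for $k=2,3,4,6$. For all real $\mu$ and $\nu$, the product
\[
K_0(B_\mu)\otimes K_0(B_\nu)\to K_0(B_\mu\otimes B_\nu)
\]
is bijective.
\end{thm}

\begin{proof}
By Proposition~\ref{P:Rigid} and naturality of the product, we may take $\te=0$
and $\mu=0$. We have $K_*(B_0)=K_F^*(\T^2)$. For the $1$-skeleton $\Sigma$ in
Remark~\ref{R:Cells} there is an exact sequence
\[
0\to K_F^0(\Sigma)\to\bigoplus_{i=1}^dR(F_i)\xrightarrow{\ \partial\ }\Z^{d-1}
\to K_F^1(\Sigma)\to0,
\]
in which $R(F_i)$ is the representation ring and $\partial$ takes the differences
of dimensions at consecutive vertices of the arc. Since $\partial$ is onto,
$K_F^1(\Sigma)=0$, and $K_F^0(\Sigma)$ is free of rank $\sum_i|F_i|-d+1$. The
complement of $\Sigma$ is $F\times\R^2$, which has $K_F^0=\Z$ and $K_F^1=0$. Hence
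$K_F^1(\T^2)=0$, and $K_F^0(\T^2)$ is free of rank $\sum_i|F_i|-d+2$. By~(Q5) this
is $6$, $8$, $9$ or $10$. The last statement follows from~(Q2), because $B_0$ is
of type~I.
\end{proof}

\section{Heisenberg bimodules}\label{S:Heis}

The next result is due to Connes~\cite{Co} and Rieffel. It is Theorem~2.15
of~\cite{R3} for the lattice $\sqrt\gm\,\Z^2$.

\begin{thm}\label{T:Rieffel}
Let $\gm>0$ and $\dt=-1/\gm$. Give $\cS$ the actions $u_x\xi=W(\sqrt\gm\,x)\xi$
and $\xi u_y=W(y/\sqrt\gm)\xi$, and the left and right inner products
\[
{}_\bullet\lk\xi,\eta\rk=\gm\sum_{x\in\Z^2}(u_x\eta\mid\xi)\,u_x\in A_\gm,\qquad
\lk\xi,\eta\rk=\sum_{y\in\Z^2}(\xi u_y\mid\eta)\,u_y\in A_\dt.
\]
Then $\cS$ completes to an $A_\gm$--$A_\dt$ imprimitivity bimodule $X_\gm$.
\end{thm}

By~\eqref{eq-Weyl}, the operators $R_g$ make $X_\gm$ an $F$-equivariant bimodule.
For $s\in\R^2$ put $V(s)=W(\sqrt\gm\,s)$, and let $\sigma_s$ be the automorphism
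$u_y\mapsto e^{2\pi i\,s\wedge y}u_y$ of $A_\dt$. Again by~\eqref{eq-Weyl},
\begin{equation}\label{eq-V}
\lk V(s)\xi,V(s)\eta\rk=\sigma_s(\lk\xi,\eta\rk),
\end{equation}
so $V(s)$ extends to a surjective isometry of $X_\gm$.

A \emph{frame} of an imprimitivity bimodule is a finite family $(\xi_i)$ with
$\sum_i{}_\bullet\lk\xi_i,\xi_i\rk=1$, that is, $\sum_i\xi_i\lk\xi_i,\eta\rk=\eta$
for all $\eta$. The bimodule $X_\gm$ has a frame in $\cS$. Indeed, by density
there are $\xi_i\in\cS$ for which $h=\sum_i{}_\bullet\lk\xi_i,\xi_i\rk$ is
invertible. The smooth subalgebra of $A_\gm$ contains $h$, preserves $\cS$, and is
closed under holomorphic functional calculus. So $(h^{-1/2}\xi_i)$ is a frame in
$\cS$.

The following is the usual Green--Julg construction.

\begin{lem}\label{L:Corner}
Let $A$ and $C$ be unital C*-algebras with $F$-actions. Let $X$ be an equivariant
$A$--$C$ imprimitivity bimodule, with action $R$ and frame $\xi_1,\ldots,\xi_m$.
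Make $X$ a right $C\rtimes F$-module by $\xi t_g=R_g^{-1}\xi$, and put
\[
\lk\xi,\eta\rk_F=\frac1k\sum_{g\in F}\lk\xi,R_g\eta\rk t_g.
\]
Then $e=(\lk\xi_i,\xi_j\rk_F)_{i,j}$ is a projection representing this module, and
$\Phi(a)=(\lk\xi_i,a\xi_j\rk_F)_{i,j}$ defines an isomorphism
$\Phi\colon A^F\to eM_m(C\rtimes F)e$.
\end{lem}

\begin{proof}
The form $\lk\,\cdot\,,\cdot\,\rk_F$ is Hermitian and $C\rtimes F$-linear in the
second variable, and
$\sum_i\xi_i\lk\xi_i,\eta\rk_F=\frac1k\sum_gR_g^{-1}R_g\eta=\eta$. Hence $e$ is a
projection, and $\eta\mapsto(\lk\xi_i,\eta\rk_F)_i$ identifies $X$ and its form
with $e(C\rtimes F)^m$. The endomorphisms of this module are the $C$-linear maps
of $X$ which commute with $R$, that is, the elements of $A^F$. The matrix of $a$
is $\Phi(a)$, and the adjoint of $a$ is $a^*$.
\end{proof}

\begin{cor}\label{C:Range}
For all real $\te$ we have $\tau_*(K_0(B_\te))=\frac1k(\Z+\te\Z)$.
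\end{cor}

\begin{proof}
As a right $A_\te$-module, $B_\te$ is free on the $t_g$. Left multiplication
embeds $B_\te$ in $M_k(A_\te)$, and $\tau$ is the restriction of the normalized
trace. So (Q1) gives one inclusion. For the other, Lemma~\ref{L:Sym} lets us
assume $\te=-1/\gm$ with $\gm>0$. Take a frame $(\xi_i)$ of $X_\gm$ in $\cS$.
Applying the trace to $\sum_i{}_\bullet\lk\xi_i,\xi_i\rk=1$ gives
$\gm\sum_i(\xi_i\mid\xi_i)=1$. So the projection $e$ of Lemma~\ref{L:Corner} has
trace $\frac1k\sum_i(\xi_i\mid\xi_i)=-\te/k$. The projection $\frac1k\sum_gt_g$
has trace $1/k$.
\end{proof}

\begin{ntn}\label{N:pq}
Let $\te$ be irrational, and let $p/q<\te$ be a reduced fraction with $q>0$ and
$p$ even. Since $q$ is odd, there is an even $r\in[0,2q)$ with
$pr\equiv1\pmod q$. Put
\[
\gm=q(q\te-p),\qquad\dt=-1/\gm,\qquad\nu=r/q,\qquad\mu=\dt-\nu.
\]
The cocycle $\om_{p/q}$ descends to $(\Z/q\Z)^2$, and its twisted group algebra is
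$M_q$. Call the canonical unitaries $w_z$. As $F$ is cyclic, the action
$w_z\mapsto w_{gz}$ is implemented by a unitary representation
$g\mapsto\rho(t_g)$ in $M_q$. Since $pr^2\equiv r\pmod{2q}$, setting
$\rho(u_y)=w_{ry}$ gives a unital homomorphism $\rho\colon B_\nu\to M_q$. It
satisfies
\begin{equation}\label{eq-small}
w_z\rho(u_y)w_z^*=e^{2\pi i(z\wedge y)/q}\rho(u_y).
\end{equation}
Let $C=A_\mu\otimes M_q$, and abbreviate $1\otimes w_z$ to $w_z$. The homomorphism
\[
\iota=(\id\otimes\rho)\circ\Delta\colon B_\dt\to B_\mu\otimes M_q
\]
maps $A_\dt$ equivariantly into $C$. We identify $C\rtimes F$ with
$B_\mu\otimes M_q$, the canonical unitaries being
$\iota(t_g)=t_g\otimes\rho(t_g)$.
\end{ntn}

\begin{lem}\label{L:Y}
The Hilbert $C$-module $Y=X_\gm\otimes_\iota C$ is an equivariant
$A_\te$--$C$ imprimitivity bimodule, on which $u_z\in A_\te$ acts by
\[
T_z(\xi\otimes c)=V(z/q)\xi\otimes w_zc.
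\]
If $(\xi_i)$ is a frame of $X_\gm$, then $(\xi_i\otimes1)$ is a frame of $Y$.
\end{lem}

\begin{proof}
By~\eqref{eq-small}, $w_z\iota(a)w_z^*=\iota(\sigma_{z/q}(a))$ for $a\in A_\dt$.
With~\eqref{eq-V}, this shows that $T_z$ preserves inner products and so is well
defined. Since $\gm/q^2+p/q=\te$, we have $T_zT_{z'}=\om_\te(z,z')T_{z+z'}$. We
obtain an equivariant homomorphism from $A_\te$ to the adjointable operators on
$Y$, which is injective because $A_\te$ is simple.

As $\iota$ is unital, $Y$ is full and the vectors $\xi_i\otimes1$ satisfy the
frame identity. So every adjointable operator is compact, and it remains to see
that the image contains the rank one operators $\Theta_{\cdot,\cdot}$. We have
$T_{qx}=u_x\otimes1$, so the image contains $A_\gm\otimes1$, and in particular
$\Theta_{\xi\otimes1,\eta\otimes1}={}_\bullet\lk\xi,\eta\rk\otimes1$ for
$\xi,\eta\in X_\gm$. The products $\iota(u_y)w_z$ span a dense subspace of $C$,
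so the vectors $T_z(\xi\otimes1)$ span a dense subspace of $Y$. Therefore the
operators $T_z\Theta_{\xi\otimes1,\eta\otimes1}T_{z'}^*$ span a dense subspace of
the compact operators.
\end{proof}

We need fractions for which the parameters of Notation~\ref{N:pq} stay in a
compact set.

\begin{lem}\label{L:Frac}
For irrational $\te$ there are reduced fractions $p/q$, with $p$ even and $q$
arbitrarily large, such that $\frac12\le q(q\te-p)\le15$.
\end{lem}

\begin{proof}
Take consecutive convergents $a/b<\te<a'/b'$ with $b<b'$, and put $\eta=b\te-a$
and $\eta'=a'-b'\te$. Then $0<\eta'<\eta$ and $b'\eta+b\eta'=a'b-ab'=1$, so
$\frac12\le b'\eta\le1$. The vectors $(p,q)=i(a,b)+j(a',b')$, for
$(i,j)=(2,1),(3,1),(3,2)$, are primitive and represent the three nonzero classes
modulo~$2$. So one of them has $p$ even. Each satisfies $b'\le q\le5b'$ and
$\eta\le q\te-p\le3\eta$.
\end{proof}

\section{Split projections and finite dimensional approximation}\label{S:Split}

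\begin{defn}
A projection over $B_\mu\otimes B_\nu$ is \emph{split} if it is equivalent to a
finite direct sum of projections $f\otimes f'$, with $f$ over $B_\mu$ and $f'$
over $B_\nu$.
\end{defn}

\begin{lem}\label{L:Split}
Let $\mu,\nu\in\R$. Let $P$ be a full projection over $A_\mu\otimes A_\nu$, and
let $e$ be any projection over $B_\mu\otimes B_\nu$. Then there is $N\ge1$ such
that $N\cdot P$ and $N\cdot P\oplus e$ are split over $B_\mu\otimes B_\nu$.
\end{lem}

\begin{proof}
Put $G=K_0(A_\mu)\otimes K_0(A_\nu)\cong\Z^4$. Consider the endomorphism of
$K_0(B_\mu\otimes B_\nu)$ which restricts scalars to $A_\mu\otimes A_\nu$ and then
extends them again. It takes each class $[f\otimes f']$ into the image of $G$, and
these classes generate the group by Theorem~\ref{T:K}. It takes $[P]$ to
$\sum_{g,h\in F}[(\alpha_g\otimes\alpha_h)(P)]=k^2[P]$. So $k^2[P]$ is the image
of some $\beta\in G$, and $(\tau_*\otimes\tau_*)(\beta)>0$.

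Let $\Gamma\subseteq G\otimes\R$ be the convex cone generated by the elements
$x\otimes y\in G$ with $\tau_*(x)>0$ and $\tau_*(y)>0$. A linear functional which
is nonnegative on $\Gamma$ is a bilinear form which is nonnegative on the product
of the two closed half planes $\{\tau_*\ge0\}$. It vanishes when either argument
lies on the boundary line, so it is a nonnegative multiple of
$\tau_*\otimes\tau_*$. Thus $\overline\Gamma$ is the half space
$\{\tau_*\otimes\tau_*\ge0\}$, and by convexity $\Gamma$ contains the open half
space. In particular, $n\beta-[1]\otimes[1]\in\Gamma$ for large $n$. Write this
element as a nonnegative combination of linearly independent generators
$x\otimes y$; the coefficients are then rational. Clearing denominators and
using~(Q1), we find a positive multiple $P'$ of $P$ and a split projection $Q_0$
such that $P'$ and $Q=1\oplus Q_0$ have the same class in
$K_0(B_\mu\otimes B_\nu)$.

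A standard argument turns this into an equivalence. Choose $j$ with
$P'\oplus j\cdot1\sim Q\oplus j\cdot1$. By fullness there is $l\ge1$ such that
$j\cdot1$ is equivalent to a subprojection of each of $l\cdot P'$ and $l\cdot Q$.
In the presence of either of these summands, copies of $P'$ can be exchanged for
copies of $Q$ one at a time. Hence
\[
l\cdot P'\oplus l\cdot P'\sim l\cdot Q\oplus l\cdot P'\sim l\cdot Q\oplus l\cdot Q.
\]
So $M\cdot P\sim1\oplus Q_1$ for some $M\ge1$ and some split $Q_1$.

By Theorem~\ref{T:K} again, there is a split $Q_2$ for which $e\oplus Q_2$ is
split. The identity $1-f\otimes f'=(1-f)\otimes1+f\otimes(1-f')$ shows that $Q_2$
has a split complement in $s\cdot1$ for some $s\ge1$. Thus $e\oplus s\cdot1$ is
split, and $N=sM$ works.
\end{proof}

\begin{ntn}\label{N:Conv}
If $\dt_n\to\dt$, the universal property gives a homomorphism
$B_\dt\to\prod_nB_{\dt_n}\big/\bigoplus_nB_{\dt_n}$ which sends each generator to
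the sequence of generators of the same name. We write $b_n\rightsquigarrow b$ if
the bounded sequence $(b_n)$ represents the image of $b$. This holds, for
instance, if the Fourier coefficients of $b_n$ converge in $\ell^1$ to those of
$b$. We use the same notation for matrices and, the algebras being nuclear, for
$B_{\mu_n}\otimes B_{\nu_n}$. It is compatible with the algebraic operations, with
elementary tensors, and with $\Delta$.

By functional calculus, for each projection $f$ there are projections
$f_n\rightsquigarrow f$. If $v$ is a partial isometry, and
$e_n\rightsquigarrow v^*v$ and $f_n\rightsquigarrow vv^*$ are projections, then
there are $v_n\rightsquigarrow v$ with $v_n^*v_n=e_n$ and $v_nv_n^*=f_n$ for large
$n$. To get them, take any $b_n\rightsquigarrow v$ and use the polar decomposition
of $f_nb_ne_n$.
\end{ntn}

\begin{prop}\label{P:Approx}
Let $\te$ be irrational. There is $N\ge1$ such that, both for $H=H_N$ and for
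$H=H_N^+$, there are finite dimensional C*-subalgebras
$D_n\subseteq(A_\te\otimes\End(H))^F$ with
\[
\lim_{n\to\infty}\dist(a\otimes1,D_n)=0\qquad\text{for all }a\in A_\te^F.
\]
\end{prop}

\begin{proof}
Take fractions $p_n/q_n$ as in Lemma~\ref{L:Frac} with $q_n\to\infty$, and attach
the index $n$ to the corresponding objects of Section~\ref{S:Heis}. Passing to a
subsequence, assume that $(\gm_n,\dt_n,\mu_n,\nu_n)$ converges to some
$(\gm,\dt,\mu,\nu)$. Then $\gm>0$ and $\dt=-1/\gm=\mu+\nu$. We discard finitely
many $n$ when necessary.

\smallskip
\emph{The splitting at the limit.}
Fix a frame $(\xi_i)$ of $X_\gm$ in $\cS$, and let $P=(\lk\xi_i,\xi_j\rk)_{i,j}$, a
full projection over $A_\dt$. For a finite dimensional unitary representation $H$,
the space $X_\gm\otimes H$ is an equivariant $(A_\gm\otimes\End(H))$--$A_\dt$
imprimitivity bimodule. Tensoring the $\xi_i$ with an orthonormal basis gives a
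frame $\eta_1,\ldots,\eta_m\in\cS\otimes H$. Let $e_H\in M_m(B_\dt)$ be the
projection of Lemma~\ref{L:Corner}. For the regular representation, the
$B_\dt$-module $X_\gm\otimes H_1$ is isomorphic to $X_\gm\otimes_{A_\dt}B_\dt$.
Hence
\[
e_{H_N}\sim N\cdot P\qquad\text{and}\qquad e_{H_N^+}\sim N\cdot P\oplus e_\C.
\]
Choose $N$ by applying Lemma~\ref{L:Split} to $\Delta(P)$ and $\Delta(e_\C)$, and
let $H$ be $H_N$ or $H_N^+$. There is then a partial isometry $v$, a rectangular
matrix over $B_\mu\otimes B_\nu$, with
\begin{equation}\label{eq-v}
v^*v=\Delta(e_H),\qquad vv^*=\bigoplus_lf_l\otimes f'_l,
\end{equation}
for finitely many projections $f_l\in M_d(B_\mu)$ and $f'_l\in M_d(B_\nu)$.

\smallskip
\emph{Nearby parameters.}
Let $\xi,\eta\in\cS$. By rapid decay and dominated convergence, the function
$y\mapsto(W(ty)W(s)\xi\mid W(s')\eta)$ depends continuously on
$(t,s,s')\in(0,\infty)\times\R^2\times\R^2$ as an element of $\ell^1(\Z^2)$. All
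the inner products below have Fourier coefficients of this kind. So
$h_n=\sum_i{}_\bullet\lk\eta_i,\eta_i\rk$, computed in $X_{\gm_n}\otimes H$,
satisfies $\|h_n-1\|\to0$. The vectors $\eta_{i,n}=h_n^{-1/2}\eta_i$ form a frame
of $X_{\gm_n}\otimes H$, and $\|\eta_{i,n}-\eta_i\|\to0$ in the norms of these
modules. Let $e_n\in M_m(B_{\dt_n})$ be the projection which Lemma~\ref{L:Corner}
assigns to this frame. The same continuity gives
\begin{equation}\label{eq-cont}
e_n\rightsquigarrow e_H\qquad\text{and}\qquad
\|V_n(z/q_n)\eta_{i,n}-\eta_{i,n}\|\to0\quad\text{for each }z\in\Z^2.
\end{equation}
By~\eqref{eq-v} and Notation~\ref{N:Conv}, there are projections
$f_{l,n}\rightsquigarrow f_l$ and $f'_{l,n}\rightsquigarrow f'_l$, and partial
isometries $v_n\rightsquigarrow v$, with $v_n^*v_n=\Delta(e_n)$ and
$v_nv_n^*=\bigoplus_lf_{l,n}\otimes f'_{l,n}$. Put
$\bar v_n=(\id\otimes\rho_n)(v_n)$. Then
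\[
\bar v_n^*\bar v_n=\iota_n(e_n),\qquad
\bar v_n\bar v_n^*=Q_n:=\bigoplus_lf_{l,n}\otimes\rho_n(f'_{l,n}).
\]

Now apply Lemma~\ref{L:Corner} to the bimodule $Y_n\otimes H$ from
Lemma~\ref{L:Y}, with the frame $(\eta_{i,n}\otimes1)_i$. We get an isomorphism
\[
\Phi_n\colon(A_\te\otimes\End(H))^F\to
\iota_n(e_n)M_m(B_{\mu_n}\otimes M_{q_n})\iota_n(e_n).
\]
So $\Psi_n=\bar v_n\Phi_n(\,\cdot\,)\bar v_n^*$ is an isomorphism onto the corner
defined by $Q_n$. That corner contains the finite dimensional C*-algebra
\[
D'_n=\bigoplus_l\,\C f_{l,n}\otimes
\rho_n(f'_{l,n})M_d(M_{q_n})\rho_n(f'_{l,n}).
\]
We take $D_n=\Psi_n^{-1}(D'_n)$.

\smallskip
\emph{The estimate.}
The elements $a=\sum_{g\in F}u_{gz}$, for $z\in\Z^2$, span a dense subspace of
$A_\te^F$, so it suffices to treat one of them. Put
$b_n=\sum_gw_{gz}\in M_{q_n}$, and let it act diagonally on matrices over
$B_{\mu_n}\otimes M_{q_n}$. Write $o(1)$ for terms whose norms tend to zero. By
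Lemma~\ref{L:Y} and~\eqref{eq-cont},
\[
(a\otimes1)(\eta_{j,n}\otimes1)=\sum_gV_n(gz/q_n)\eta_{j,n}\otimes w_{gz}
=(\eta_{j,n}\otimes1)b_n+o(1).
\]
Hence $\Phi_n(a\otimes1)=\iota_n(e_n)b_n+o(1)$.

The element $b_n$ has norm at most $k$ and commutes with each $\rho_n(t_g)$.
By~\eqref{eq-small}, $[b_n,\rho_n(u_y)]=o(1)$ for each $y$. Approximating the
entries of the fixed matrix $v$ by polynomials in the generators, we conclude
that $b_n\bar v_n-\bar v_nb_n=o(1)$. Therefore
\[
\Psi_n(a\otimes1)=Q_n\bar v_nb_n\bar v_n^*+o(1)=Q_nb_nQ_n+o(1).
\]
Finally,
$Q_nb_nQ_n=\bigoplus_lf_{l,n}\otimes\rho_n(f'_{l,n})b_n\rho_n(f'_{l,n})$ belongs
to $D'_n$.
\end{proof}

\section{Equivariant approximate divisibility}\label{S:Div}

\begin{lem}\label{L:Bundle}
Let $N\ge1$ and $q=k^2N+1$. There is a unital equivariant homomorphism
$\End(H_N)\oplus\End(H_N^+)\to A_{1/q}$.
\end{lem}

\begin{proof}
We use the following observation twice. Let $E'$ and $E$ be equivariant Hermitian
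vector bundles on $\T^2$, with $E'$ of strictly smaller rank. Suppose that at each
point $s$ the fiber $E'_s$ embeds in $E_s$ as a representation of the stabilizer
$F_s$. Then $E'$ embeds isometrically and equivariantly in $E$. Indeed, choose
embeddings at the vertices in Remark~\ref{R:Cells} and extend over the free orbits
of edges and $2$-cells. There is no obstruction, because the space of isometries
$\C^i\to\C^j$ is connected and simply connected for $i<j$.

By Lemma~\ref{L:Sym}, $A_{-q}\cong C(\T^2)$ equivariantly. So $X_{1/q}$ is the
module of sections of an equivariant Hermitian bundle $E$, and $A_{1/q}$ is the
algebra of sections of $\End(E)$. Fix $s\in\T^2$. The $u_{qx}$ are central, so the
line in $\End(E_s)$ spanned by the image of $u_x$ depends only on $x$ modulo $q$.
These $q^2$ lines span $\End(E_s)$. They are independent, because conjugation by
the $u_y$ acts on them through distinct characters. Thus $E$ has rank $q$.

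An element $g\ne1$ of $F_s$ permutes the lines by $x\mapsto gx$. If $g$ has order
$2,3,4,6$, then $\det(1-g)=4,3,2,1$ respectively. This number divides $k^2$ and so
is prime to $q$. Hence $g$ fixes only the line $\C1$, and its trace on $\End(E_s)$
is $1$. Its trace on $E_s$ therefore has modulus~$1$. With $d=|F_s|$, every
character of $F_s$ thus occurs in $E_s$ with multiplicity at least
\[
\frac{q-(d-1)}d>\frac{q-1}d-1.
\]
So the multiplicity is at least the integer $(q-1)/d$, which is its multiplicity
in $H_{kN}$.

Regard representations as constant bundles. The observation gives
$E\cong H_{kN}\oplus L$ for an equivariant line bundle $L$. Since $k\ge2$, it also
gives $H_1\cong L\oplus L'$ for some $L'$. As $H_{kN}\cong H_1\otimes H_N$, we
obtain
\[
E\cong(L'\otimes H_N)\oplus(L\otimes H_N^+).
\]
Let $\End(H_N)$ and $\End(H_N^+)$ act on the second factors of the two summands.
\end{proof}

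For a C*-algebra $A$, let $A^{\mathrm{seq}}=\ell^\infty(A)/c_0(A)$, which contains
$A$ as the constant sequences.

\begin{cor}\label{C:Div}
Let $\te$ be irrational, let $N\ge1$, and put $Z=\End(H_N)\oplus\End(H_N^+)$.
There is an equivariant homomorphism
$\Lambda\colon A_\te\otimes Z\to A_\te^{\mathrm{seq}}$ with
$\Lambda(a\otimes1)=a$ for all $a\in A_\te$.
\end{cor}

\begin{proof}
Let $q=k^2N+1$. By~(Q4) there are integers $n_j$ with $n_j\te\to0$ modulo $1$ and
$n_j^2\te\to1/q$ modulo $2$. The second condition makes
$u_x\mapsto(u_{n_jx})_j$ a unital equivariant homomorphism
$A_{1/q}\to A_\te^{\mathrm{seq}}$. The first makes its range commute with $A_\te$.
Compose with the homomorphism of Lemma~\ref{L:Bundle}.
\end{proof}

\section{The AF property and the isomorphism classes}\label{S:End}

\begin{thm}\label{T:AF}
For irrational $\te$, the algebras $A_\te^F$ and $A_\te\rtimes_\alpha F$ are AF.
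\end{thm}

\begin{proof}
Take $N$ from Proposition~\ref{P:Approx}, and then $Z$ and $\Lambda$ from
Corollary~\ref{C:Div}. Let $a_1,\ldots,a_m\in A_\te^F$ and $\ep>0$. Applying the
proposition to both summands of $Z$, we get a finite dimensional C*-algebra
$D\subseteq(A_\te\otimes Z)^F$ and $d_i\in D$ with $\|a_i\otimes1-d_i\|<\ep$. Then
$\|a_i-\Lambda(d_i)\|<\ep$.

Averaging over $F$ shows that
$(A_\te^{\mathrm{seq}})^F=(A_\te^F)^{\mathrm{seq}}$, so $\Lambda$ maps $D$ into
this algebra. Since the relations for matrix units are stable, $\Lambda|_D$ lifts
to a sequence of homomorphisms $\Lambda_j\colon D\to A_\te^F$. For large $j$ we
have $\|a_i-\Lambda_j(d_i)\|<\ep$ for all $i$. By~(Q3), $A_\te^F$ is AF.

The corner of $B_\te$ defined by $\frac1k\sum_gt_g$ is isomorphic to $A_\te^F$, and
it is full by Lemma~\ref{L:Trace}. So the unital algebra $B_\te$ is isomorphic to a
corner of a matrix algebra over $A_\te^F$, and is therefore AF.
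\end{proof}

\begin{thm}\label{T:Iso}
Let $\te$ be irrational, let $\te'\in\R$, and let $k,l\in\{2,3,4,6\}$. Then
$A_\te\rtimes_\alpha\Z_k\cong A_{\te'}\rtimes_\alpha\Z_l$ if and only if $k=l$ and
$\te'\in\pm\te+\Z$.
\end{thm}

\begin{proof}
The condition is sufficient by Lemma~\ref{L:Sym}. Conversely, an isomorphism forces
$k=l$, because the four ranks in Theorem~\ref{T:K} are distinct. By
Lemma~\ref{L:Trace} it matches the canonical tracial states, so
Corollary~\ref{C:Range} gives $\Z+\te\Z=\Z+\te'\Z$. Thus $\te$ and $\te'$ generate
the same infinite cyclic subgroup of $\R/\Z$, and $\te'\in\pm\te+\Z$.
\end{proof}

This completes the proof of Theorem~\ref{T:Main}.

\end{document}
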